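\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the volume growth bound for the essential spectrum of proper minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bessa, Gimeno and Polymerakis bounded the bottom of the essential spectrum of a proper minimal submanifold of $\mathbb{R}^n$ by the Gaussian growth rate of its volume. We derive their estimate, with half the constant, by integrating a truncated Gaussian by parts.
\end{abstract}

\section{Introduction}

On a complete Riemannian manifold $M$, the Laplacian $\triangle=\operatorname{div}\circ\grad$ is essentially self-adjoint on $C_0^\infty(M)$. We write $\sigma(M)\subset[0,\infty)$ for the spectrum of $-\triangle$ in $L^2(M)$. Removing the isolated eigenvalues of finite multiplicity leaves the essential spectrum $\sigma_{ess}(M)$, whose infimum is taken to be $+\infty$ if it is empty. Brooks \cite{brooks} showed that $\inf\sigma_{ess}(M)\le\mu^2/4$ when $M$ has infinite volume and the volumes of its geodesic balls have upper exponential growth rate $\mu$.

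Yau \cite[p.~240]{yau} asked for upper bounds on the bottom of the spectrum of complete minimal surfaces in $\mathbb{R}^3$. For a proper isometric immersion $\xi\colon M\to\mathbb{R}^n$, volume growth can be measured with the extrinsic balls
\[
\Omega_r=\{x\in M: |\xi(x)|<r\}.
\]
Ilias, Nelli and Soret \cite[Cor.~3]{ins} obtained Brooks' bound with the lower exponential growth rate of $\vol(\Omega_r)$ in place of $\mu$. This rate can be infinite for a minimal immersion: Colding, Mart\'{\i}n and Minicozzi \cite{cmm} give proper minimal surfaces with $\vol(\Omega_r)\ge e^{cr^2}$ for some $c>0$ and all large $r$. For minimal immersions of dimension $m$, Bessa, Gimeno and Polymerakis \cite[Thm.~1.1]{bgp} proved that
\[
\inf\sigma_{ess}(M)\le m\beta,\qquad\text{where}\quad
\beta=\liminf_{r\to\infty}\frac{\log\vol(\Omega_r)}{r^2}\in[0,\infty].
\]
This note gives a short proof of their theorem, which also halves the constant.

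\begin{theorem}\label{thm1}
If $\xi\colon M\to\mathbb{R}^n$ is a proper isometric minimal immersion of a complete Riemannian $m$-manifold, then
\[
\inf\sigma_{ess}(M)\le\frac m2\,\liminf_{r\to\infty}\frac{\log\vol(\Omega_r)}{r^2}.
\]
\end{theorem}

The only earlier proof we know of is the one in \cite{bgp}. It tests the Rayleigh quotient on $(r^2-|\xi|^2)_+$. Sard's theorem, a flux estimate on $\partial\Omega_r$, the co-area formula and the absolute continuity of $r\mapsto\vol(\Omega_r)$, quoted from \cite{lmmv}, bound this quotient by the logarithmic derivative of an auxiliary function. A differential inequality is then integrated. We need none of these steps. Our test function involves the volume of a single extrinsic ball, and one integration by parts bounds its energy by its own $L^2$-norm.

Truncated exponentials of the distance were used to prove Brooks' theorem by Haeseler, Keller and Wojciechowski \cite[Sect.~2.3]{hkw}, who build on ideas of Brooks, Fujiwara and Sturm. We borrow the shape of their functions and put $|\xi|^2$ in place of the distance. Their pointwise gradient bound is then lost, and we use the equation $\triangle|\xi|^2=2m$ instead. Integration by parts against a Gaussian is itself familiar, for example from volume estimates for shrinkers \cite{cz}. The final passage from test functions to the essential spectrum is standard (compare \cite[Prop.~2.1, Lemma~2.2]{hkw} and \cite[Prop.~2.3]{bgp}), and we give it in full.

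The better constant carries over to Corollaries 1.2 and 1.4 of \cite{bgp}. Write $\Theta(r)=\vol(\Omega_r)/(\omega_mr^m)$, where $\omega_m$ is the volume of the unit ball of $\mathbb{R}^m$.

\begin{corollary}\label{cor1}
Under the hypotheses of Theorem \ref{thm1},
\[
\inf\sigma_{ess}(M)\le\frac m2\,\liminf_{r\to\infty}\frac{\log\Theta(r)}{r^2}.
\]
\end{corollary}

\begin{corollary}\label{cor2}
Under the same hypotheses, if $\int_Me^{-s|\xi|^2}<\infty$ for some $s>0$, then $\inf\sigma_{ess}(M)\le ms/2$.
\end{corollary}

\section{Proof of Theorem \ref{thm1}}

Put $f=|\xi|^2$, and denote the norm and inner product of $L^2(M)$ by $\|\cdot\|$ and $(\cdot,\cdot)$. Since $\grad f$ is the tangential part of $2\xi$, we have $|\grad f|^2\le4f$. Minimality means $\triangle\xi=0$, so $\triangle f=2|d\xi|^2=2m$. Hence
\begin{equation}\label{green}
-\int_M\langle\grad\psi,\grad f\rangle=2m\int_M\psi
\end{equation}
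for every compactly supported Lipschitz function $\psi$. By properness, each $\Omega_r$ is relatively compact.

The first lemma is classical. We include a proof for completeness.

\begin{lemma}\label{volume}
$M$ has infinite volume.
\end{lemma}
Proof: For $\psi=(1-f/r^2)_+$, identity \eqref{green} gives
\[
2m\int_M\psi=\frac1{r^2}\int_{\Omega_r}|\grad f|^2\le4\int_{\Omega_r}(1-\psi).
\]
As $r\to\infty$, $\psi$ increases to $1$. If the volume were finite, the left side would tend to $2m\vol(M)>0$ and the right side to $0$.\hfill$\Box$

\medskip

We now introduce the test functions. Given $a>0$ and $r>0$ with $\Omega_r\ne\emptyset$, set
\[
\varepsilon_r=\vol(\Omega_r)^{-1/2},\qquad
u_r=\min\Big\{1,\ \varepsilon_r\big(e^{a(r^2-f)}-1\big)_+\Big\}.
\]
The function $u_r$ is Lipschitz, takes values in $[0,1]$ and vanishes outside $\Omega_r$. In particular, it lies in the form domain of $-\triangle$.

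\begin{lemma}\label{energy}
$\displaystyle\int_M|\grad u_r|^2\le ma\big(\|u_r\|^2+2\|u_r\|\big)$.
\end{lemma}
Proof: Write $u=u_r$ and $\varepsilon=\varepsilon_r$. On $\{0<u<1\}$ we have $\grad u=-a(u+\varepsilon)\grad f$, while $\grad u=0$ almost everywhere on the level sets $\{u=0\}$ and $\{u=1\}$. So, by \eqref{green},
\[
\int_M|\grad u|^2=-\frac a2\int_M\big\langle\grad(u^2+2\varepsilon u),\grad f\big\rangle
=ma\int_M(u^2+2\varepsilon u).
\]
By the Cauchy--Schwarz inequality, $\varepsilon\int_Mu\le\varepsilon\vol(\Omega_r)^{1/2}\|u\|=\|u\|$.\hfill$\Box$

\medskip

To prove the theorem we may assume $\beta<\infty$ and $\inf\sigma_{ess}(M)>0$. Fix $a>\beta/2$ and $0<\lambda<\inf\sigma_{ess}(M)$. It suffices to show that $\lambda\le ma$.

From now on, let $r\to\infty$ along a sequence on which $r^{-2}\log\vol(\Omega_r)\to\beta$. Since $2a>\beta$, we have $\varepsilon_re^{ar^2}\to\infty$, and so
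\[
u_r=\min\Big\{1,\ \varepsilon_re^{ar^2}\big(e^{-af}-e^{-ar^2}\big)_+\Big\}\longrightarrow1
\quad\text{pointwise on }M.
\]
Fatou's lemma and Lemma \ref{volume} give $\|u_r\|\to\infty$.

As $\lambda<\inf\sigma_{ess}(M)$, the spectral subspace of $-\triangle$ for $[0,\lambda]$ has a finite, possibly empty, orthonormal basis $\phi_1,\dots,\phi_N$. By the spectral theorem and Lemma \ref{energy},
\begin{equation}\label{main}
\lambda\Big(\|u_r\|^2-\sum_{i=1}^N(u_r,\phi_i)^2\Big)\le\int_M|\grad u_r|^2\le ma\big(\|u_r\|^2+2\|u_r\|\big).
\end{equation}
Because $0\le u_r\le1$, for every $R>0$ we have
\[
\frac{|(u_r,\phi_i)|}{\|u_r\|}\le\frac1{\|u_r\|}\int_{\Omega_R}|\phi_i|+\|\phi_i\|_{L^2(M\setminus\Omega_R)}.
\]
Letting $r\to\infty$ and then $R\to\infty$ shows that $(u_r,\phi_i)/\|u_r\|\to0$. Dividing \eqref{main} by $\|u_r\|^2$ and passing to the limit, we get $\lambda\le ma$. Theorem \ref{thm1} follows.\hfill$\Box$

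\medskip

Both corollaries are immediate. For Corollary \ref{cor1}, the functions $\log\Theta(r)$ and $\log\vol(\Omega_r)$ differ by $O(\log r)$. For Corollary \ref{cor2}, the inequality $\vol(\Omega_r)\le e^{sr^2}\int_Me^{-s|\xi|^2}$ gives $\beta\le s$.

\end{document}
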